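\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{problem*}{Problem}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bN}{\mathbb N}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\bfG}{\mathbf G}
\newcommand{\Aut}{\operatorname{\mathbf{Aut}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\id}{\operatorname{id}}

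\begin{document}

\title{Isomorphisms and cancellation of positively graded algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16W50, 14R10, 16S37, 20G15}
\keywords{Graded algebra, isomorphism problem, Zariski cancellation, conjugacy of tori}

\begin{abstract}
Let $A$ and $B$ be finitely generated algebras over an arbitrary field, each with a locally finite $\bN$-grading. We show that $A$ and $B$ are isomorphic as ungraded algebras if and only if the maximal refinements of their gradings are isomorphic, and that this can be tested on the quotients by powers of the graded radicals. Nothing is assumed about the degrees of the generators or about the components of degree zero. In particular, any two locally finite $\bN$-gradings of a finitely generated algebra have a common refinement after one of them is moved by an automorphism. We then solve the Zariski cancellation problem within this class: if $A[t]\cong B[t]$, then $A\cong B$. For connected gradings we obtain unique factorization with respect to the tensor product and, over finite fields and $\overline{\mathbb Q}$, an algorithm that decides ungraded isomorphism of finitely presented algebras. The proofs rest on an algebraic form of the ``two-circle trick'' of Scherer, Shalit, Shamovich and Suryawanshi. Examples show that the hypotheses are needed.
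\end{abstract}

\maketitle

\section{Introduction}

Many algebras are handed to us together with a grading. Coordinate rings of cones, rings of invariants, Artin--Schelter regular algebras and preprojective algebras are familiar instances. The grading makes them tractable. A graded isomorphism is determined by a linear map between two finite-dimensional spaces, whereas an arbitrary isomorphism may send the generators to elements of any degree. But the grading is an additional structure, and already a polynomial ring carries a great many of them. It is therefore a basic question {\em how much of the grading the algebra remembers}.

There are several reasons to ask this. First, a good answer reduces the classification of a family of algebras to a finite-dimensional problem. Second, one algebra often has two natural gradings, such as a Koszul grading and a preprojective grading, and one would like to use both at once. Third, a tensor decomposition is recorded by a grading, so the question is tied to the Zariski cancellation problem.

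We fix some terminology, to be explained further in Section \ref{sec:prelim}. Let $k$ be any field. A {\em positively graded algebra} is a finitely generated associative $k$-algebra $A=\bigoplus_{n\geq0}A_n$ in which every $A_n$ is finite-dimensional. It is {\em connected} if $A_0=k$. Its {\em graded radical} is $J_A=\rad(A_0)\oplus A_{>0}$. The symbol $\cong$ refers to isomorphism of ungraded $k$-algebras unless we say otherwise.

\begin{problem*}
Let $A$ and $B$ be positively graded algebras.
\begin{enumerate}
\item[(I)] If $A\cong B$, is there an isomorphism under which the two gradings have a common refinement?
\item[(II)] If $A[t]\cong B[t]$, is $A\cong B$?
\end{enumerate}
\end{problem*}

In \cite{BZ1}, Bell and Zhang proved that isomorphic connected algebras generated in degree one are graded isomorphic. They deduced a positive answer to (II) for such algebras when $A$ has no nonzero central element of degree one; see \cite{BZ2} for the noncommutative cancellation problem in general. Their isomorphism theorem was extended to quotients of path algebras by Gaddis \cite{Gad}, and a Poisson version was given in \cite{GW}. The most general result known to us is the recent theorem of Dramburg \cite{Dra}, which treats algebras generated in degrees zero and one whose components of degree zero are semisimple. In all these cases the grading is recovered from the powers of $J_A$. This is no longer so when the generators have different positive degrees or $A_0$ is not semisimple, and then isomorphic algebras need not be graded isomorphic (Example \ref{ex:regrade}). Dramburg and Sand\o y \cite{DS} compared Koszul gradings with higher preprojective gradings, under additional hypotheses in the representation infinite case. As far as we know, (I) and (II) have remained open in general.

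In this paper we answer both questions affirmatively, over every field. A {\em maximal refinement} of a positive grading is a refinement by a group $\bZ^r$ of the largest possible rank. Our classification result, Theorem \ref{thm:class}, says that the following are equivalent:
\begin{enumerate}
\item $A\cong B$.
\item Some isomorphism $A\to B$ maps $J_A$ onto $J_B$.
\item $A/J_A^N\cong B/J_B^N$ for every $N$.
\item The maximal refinements of $A$ and $B$ have the same rank $r$, and they are isomorphic up to the action of $\GL_r(\bZ)$ on the degrees.
\end{enumerate}
Thus a single $\bZ^r$-grading accounts for all positive gradings of $A$ up to automorphism (Corollary \ref{cor:conj}). We also recover the locally finite case of the theorems in \cite{BZ1,Gad,Dra}, remove the additional hypotheses from the compatibility theorem of \cite{DS} for representation infinite algebras, and obtain a decision procedure.

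Problem (II) is settled in Theorem \ref{thm:cancel}. In Theorem \ref{thm:ufd} we show that algebras admitting a connected grading factor uniquely into tensor indecomposables, so that any such algebra, and not only $k[t]$, can be cancelled. We stress that both $A$ and $B$ are assumed to be graded. We say nothing about the unrestricted Zariski problem, in which $B$ is arbitrary. Section \ref{sec:examples} shows what goes wrong when our hypotheses are relaxed.

The strategy is taken from the work of Scherer, Shalit, Shamovich and Suryawanshi on operator algebras of noncommutative functions \cite[Section 5]{SSSS}. An isomorphism of graded algebras puts two gauge actions on one algebra. Their two-circle trick considers the group generated by the two circles and applies the conjugacy theorem for maximal compact subgroups. This yields an isomorphism that preserves the vacuum character, which they then average to a graded one. For us the circles are copies of $\Gm$ and the vacuum is the graded radical. However, the group generated by the two actions need not be finite-dimensional, and over $\mathbb F_2$ the circles have no nontrivial points. So we divide the trick into two parts. In Section \ref{sec:vacuum} we move the vacuum: the second circle supplies a curve of automorphisms, and the first is used to remove its poles. In Section \ref{sec:class} we apply a conjugacy theorem to the group generated by the two actions on each quotient $A/J_A^N$.

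Several ingredients have a longer history. Conjugacy of tori was applied to the isomorphism problem for monoid rings by Gubeladze \cite{Gub}, and to unique tensor factorization in the graded category by Body and Douglas \cite{BD}. Esparza \cite{Esp} compared torus actions on infinitesimal neighbourhoods in his work on K\"ahler--Ricci solitons. Our group of translations is a relative of the ridge of a cone \cite{Gir}, and our removal of poles follows the pattern of Langton's algorithm \cite{Lan}. For commutative algebras over $\bC$ there are closely related local analytic theorems of Ephraim \cite{Eph} and of Hauser and M\"uller \cite{HM}, and we make no claim of priority in that case.

\subsection*{AI disclosure} This paper was written by an AI system and has not been refereed.

\section{Preliminaries}\label{sec:prelim}

\subsection{Background on graded algebras}

All algebras are nonzero, associative and unital. For a commutative $k$-algebra $R$ we write $A^R=A\otimes_kR$.

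Let $\cT$ be a $\bZ^r$-grading $A=\bigoplus_\alpha A_\alpha$. Its {\em support} is the set of $\alpha$ with $A_\alpha\neq0$. A homomorphism $\lambda\colon\bZ^r\to\bZ^s$ defines the {\em coarsening} $\lambda_*\cT$, whose component of degree $\beta$ is $\bigoplus_{\lambda(\alpha)=\beta}A_\alpha$. We then say that $\cT$ {\em refines} $\lambda_*\cT$. A $\bZ$-grading is {\em positive} if its components are finite-dimensional and vanish in negative degrees. A $\bZ^s$-grading is {\em admissible} if it refines a positive grading.

Let $A$ be a positively graded algebra with graded radical $J$. We use the notation $A_{\leq n}$, $A_{\geq n}$, and so on, for sums of components. Throughout, $d\geq1$ is an integer such that
\[
V=A_{\leq d}
\]
generates $A$. The {\em gauge action} consists of the endomorphisms $\gamma_c$ of $A^R$, for $c\in R$, given by $\gamma_c(a)=c^na$ for $a\in A_n$. If $c$ is a unit then $\gamma_c$ is an automorphism, and $\gamma_0$ is the projection onto $A_0^R$.

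\begin{lemma}\label{lem:radical}
Let $A$ be a positively graded algebra.
\begin{enumerate}
\item Every $A_{\geq m}$ contains a power of $J$, and $J^N\supseteq A_{\geq Nd}$. Hence $A/J^N$ is finite-dimensional with radical $J/J^N$, and a given finite-dimensional subspace of $A$ meets $J^N$ trivially when $N$ is large.
\item $J$ is homogeneous for every refinement of the grading.
\item If $I\supseteq A_{>0}$ is an ideal and $A/I$ is semisimple, then $I\supseteq J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Some power of $J$ lies in $A_{>0}$. A monomial of degree at least $Nd$ in homogeneous elements of $V$ has at least $N$ factors of positive degree. This gives (1). For (2), order the grading group lexicographically. The leading terms of the elements of $\rad(A_0)$ span a homogeneous nilpotent ideal of $A_0$. It has the same dimension as $\rad(A_0)$, so the two are equal. In (3), the image of $J$ in $A/I$ is a nilpotent ideal, hence zero.
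\end{proof}

We write $k\langle V\rangle$ for the tensor algebra of $V$, graded by the degrees in $V$. The next lemma does not require finitely many relations.

\begin{lemma}\label{lem:trunc}
Let $A$ and $B$ be finitely generated $\bZ^s$-graded algebras whose gradings become positive under the same homomorphism $\ell\colon\bZ^s\to\bZ$. Suppose that $A/A_{\geq m}$ and $B/B_{\geq m}$ are isomorphic as $\bZ^s$-graded algebras for all $m\geq 1$, where the subscripts refer to the $\ell$-degree. Then $A$ and $B$ are isomorphic as $\bZ^s$-graded algebras.
\end{lemma}

\begin{proof}
Enlarge $d$ so that $B_{\leq d}$ generates $B$, and let $I$ be the kernel of $k\langle V\rangle\to A$. The linear maps $f\colon V\to B$ that preserve the $\bZ^s$-degree form a finite-dimensional space $L$. Each extends to a homomorphism $\hat f\colon k\langle V\rangle\to B$. The sets
\[
Z_m=\{f\in L:\hat f(I_n)=0\text{ for all }n<m\}
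\]
are zero sets of polynomials on $L$, and they decrease. By the Hilbert basis theorem there is $m>d$ with $Z_m=\bigcap_jZ_j$. An isomorphism $A/A_{\geq m}\to B/B_{\geq m}$ restricts to an element $f$ of $Z_m$. Thus $\hat f$ induces a graded homomorphism $A\to B$. It is onto because its image contains $B_{\leq d}$, and it is injective because $\dim A_n=\dim B_n$ for all $n$.
\end{proof}

\subsection{Background on split tori}

The $\bZ^r$-gradings of an algebra correspond to the actions of the split torus $\Gm^r$ on it, in the sense of group schemes. The action is faithful exactly when the support generates $\bZ^r$. Coarsening corresponds to composing the action with a homomorphism of tori.

Let $A$ be positively graded, and let $\bfG$ be the group scheme of its graded automorphisms. For $m>d$, let $\bfG(m)$ be the corresponding group scheme for $A/A_{\geq m}$. Restriction to $V$ identifies $\bfG(m)$ with the group of degree preserving elements of $\GL(V)$ that stabilize $I_n$ for all $n<m$, where $I$ is the kernel of $k\langle V\rangle\to A$. This is a closed subgroup scheme of $\GL(V)$. These subgroups decrease, and their intersection is $\bfG$. Since $\GL(V)$ is noetherian, there is $m_0>d$ such that
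\begin{equation}\label{eq:stable}
\bfG(m_0)=\bfG .
\end{equation}

A {\em maximal refinement} of $A$ is a $\bZ^r$-grading that refines the given grading, whose support generates $\bZ^r$, and for which $r$ is as large as possible. The gauge action is central in $\bfG$, so together with any split subtorus of $\bfG$ it generates a split torus. Hence maximal refinements exist, and they correspond to the split subtori of $\bfG$ of largest dimension.

We use two facts about algebraic groups.

\begin{theorem}\label{thm:groups}
Let $k$ be any field.
\begin{enumerate}
\item The closed subgroup of $\GL_n$ generated by finitely many smooth connected $k$-subgroups is a smooth connected $k$-subgroup \cite[Proposition 2.2]{Bor}.
\item (Borel--Tits) In a smooth connected affine $k$-group $H$, any two maximal $k$-split tori are conjugate by an element of $H(k)$ \cite[Theorem C.2.3]{CGP}.
\end{enumerate}
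\end{theorem}

\section{From isomorphisms to vacuum preserving isomorphisms}\label{sec:vacuum}

In this section $A$ is a finitely generated algebra with two positive gradings
\[
A=\bigoplus_{n\geq0}A_n=\bigoplus_{n\geq0}A_n'.
\]
Their gauge actions are $\gamma$ and $\gamma'$, and their graded radicals are $J$ and $J'$. Degrees refer to the first grading unless they carry a prime. Our goal is an automorphism of $A$ that maps $J'$ onto $J$.

\subsection{Translations}

Let $R$ be a commutative $k$-algebra. A {\em translation} of $A^R$ is an $R$-algebra endomorphism $v$ such that $v(a)-a\in A^R_{<n}$ for all $n$ and all $a\in A_n$. It is unipotent on each $A^R_{\leq n}$, so the translations form a group $U(R)$ of automorphisms. We write $v=\sum_{j\geq0}v_j$, where $v_j$ lowers degrees by $j$ and $v_0=\id$. For a unit $c\in R$, put
\[
v^{[c]}=\gamma_c^{-1}v\gamma_c=\sum_{j\geq0}c^jv_j .
\]
Then $v\mapsto v^{[c]}$ is an automorphism of $U(R)$. If $R_0\subseteq R$ is a subalgebra and $v(V)\subseteq V\otimes R_0$, then $v\in U(R_0)$, because $V$ generates $A$.

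We keep track of the vacuum by means of a determinant. Let $\delta=\dim A_0$. A {\em form with coefficients in $R$} is a compatible family of elements of $\operatorname{Sym}^\delta(A_{\leq n}^*)\otimes R$, $n\geq0$. A form can be evaluated on $A^{R'}$ for every commutative $R$-algebra $R'$, and it can be composed with $R$-linear endomorphisms of $A^R$. Every form $f$ has components $f_j$, $j\geq0$, defined by
\[
f\circ\gamma_c=\sum_{j\geq0}c^jf_j,
\]
where the sum is finite on each $A_{\leq n}$. Let $D$ be the form
\[
D(a)=\det\bigl(\text{left multiplication by $a$ on }A/A_{>0}\bigr).
\]
Clearly $D\circ\gamma_c=D$ for all $c$. More generally, $D\circ p=D$ for every automorphism $p$ of $A^R$ with $p(A^R_{>0})=A^R_{>0}$, since $p$ conjugates the multiplication operators. A translation $v$ is the identity on $A_0$, so $(D\circ v)_0=D$. Moreover,
\begin{equation}\label{eq:rescale}
D\circ v^{[c]}=(D\circ v)\circ\gamma_c=D+\sum_{j\geq1}c^j(D\circ v)_j .
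\end{equation}

The generic point of the second circle moves the vacuum in the same way as a translation does.

\begin{lemma}\label{lem:generic}
Let $K=k(t)$. There is $v\in U(K)$ such that $D\circ v=D\circ\gamma_t'$.
\end{lemma}

\begin{proof}
Put $G^n=(\gamma_t')^{-1}(A^K_{\geq n})$. These ideals decrease, and $G^nG^m\subseteq G^{n+m}$. The composite
\[
A^K_{<n}\xrightarrow{\ \gamma_t'\ }A^K\longrightarrow A^K/A^K_{\geq n}
\]
is given by a square matrix over $k[t]$ that equals the identity at $t=1$. It is therefore invertible over $K$. Thus
\begin{equation}\label{eq:opposite}
A^K=A^K_{<n}\oplus G^n\qquad\text{for all }n\geq0 .
\end{equation}
Let $E_n=A^K_{\leq n}\cap G^n$. Then $E_nE_m\subseteq E_{n+m}$, and \eqref{eq:opposite} gives $A^K_{\leq n}=A^K_{<n}\oplus E_n$. For $a\in A^K_n$, let $u(a)$ be the unique element of $E_n$ that is congruent to $a$ modulo $A^K_{<n}$. If $b\in A^K_m$, then $u(a)u(b)$ lies in $E_{n+m}$ and is congruent to $ab$ modulo $A^K_{<n+m}$. Hence $u(a)u(b)=u(ab)$. Also $u(1)=1$, so $u\in U(K)$.

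We have $u(A^K_{>0})\subseteq G^1$, and both spaces are complements of $A^K_0$. So they are equal, and $\gamma_t'u$ maps $A^K_{>0}$ onto itself. Therefore $D\circ\gamma_t'\circ u=D$, and we may take $v=u^{-1}$.
\end{proof}

\subsection{Removing poles}

We would like to set $t=0$ in Lemma \ref{lem:generic}. The form $D\circ\gamma_t'$ has coefficients in $k[t]$, but $v$ may have a pole. The first circle allows us to remove it.

\begin{lemma}\label{lem:poles}
Let $K=k((t))$ and $\cO=k[[t]]$. Suppose that $v\in U(K)$ and that $D\circ v$ has coefficients in $\cO$. Then there is $w\in U(\cO)$ with $D\circ w=D\circ v$.
\end{lemma}

\begin{proof}
Let $\ord(v_j)$ be the least $t$-adic order of an entry of the matrix of $v_j|_V$. This matrix is zero for $j>d$. Define
\[
\rho(v)=\min\{\rho\geq0:\ord(v_j)\geq-j\rho\text{ for }1\leq j\leq d\}\in\tfrac1{d!}\bZ .
\]
If $\rho(v)=0$, then $v\in U(\cO)$. So it suffices to show that if $\rho=\rho(v)>0$, then there is $v'\in U(K)$ with $D\circ v'=D\circ v$ and $\rho(v')<\rho$.

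Let $\tau=t^{1/d!}$ and $c=t^\rho\in\tau k[\tau]$. By the definition of $\rho$, the translation $v^{[c]}$ belongs to $U(k[[\tau]])$. Let $s\in U(k)$ be its reduction modulo $\tau$. All the forms $(D\circ v)_j$ have coefficients in $\cO$, so reducing \eqref{eq:rescale} modulo $\tau$ gives
\[
D\circ s=D .
\]

The matrix $s_j|_V$ is the coefficient of $t^{-j\rho}$ in $v_j|_V$. In particular, it is zero unless $j\rho$ is an integer. Hence $\sigma=s^{[1/c]}$ maps $V$ into $V\otimes k[t^{-1}]$, so that $\sigma\in U(K)$. By \eqref{eq:rescale} we have $D\circ\sigma=D$. Put $v'=\sigma^{-1}v\in U(K)$. Then $D\circ v'=D\circ v$. Furthermore,
\[
(v')^{[c]}=s^{-1}v^{[c]}
\]
lies in $U(k[[\tau]])$ and is the identity modulo $\tau$. This says that $\ord(v_j')>-j\rho$ for $1\leq j\leq d$. Thus $\rho(v')<\rho$.
\end{proof}

\subsection{Moving the vacuum}

\begin{theorem}\label{thm:vacuum}
There is an automorphism $w$ of $A$ such that $w(J')=J$.
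\end{theorem}

\begin{proof}
By Lemmas \ref{lem:generic} and \ref{lem:poles}, there is a translation over $k[[t]]$ whose composite with $D$ is $D\circ\gamma_t'$. Reducing modulo $t$, we obtain $w\in U(k)$ with
\[
D\circ w=D\circ\gamma_0' .
\]
Let $a\in A'_{>0}$ and let $X$ be an indeterminate. Evaluating both sides at $X-a$ gives $D(X-w(a))=X^\delta$. So the image of $w(a)$ in $A/A_{>0}$ is nilpotent. The image of $w(A'_{>0})$ is thus a nil ideal of a finite-dimensional algebra, and therefore $w(A'_{>0})\subseteq J$.

Now $w^{-1}(J)$ contains $A'_{>0}$ and has a semisimple quotient. By Lemma \ref{lem:radical}(3) we get $w(J')\subseteq J$. In particular, $\dim A/J'\geq\dim A/J$. Interchanging the two gradings gives the opposite inequality, so $w(J')=J$.
\end{proof}

\begin{remark}
When $k$ is algebraically closed, one can take $w$ to be a finite word in the two circles, exactly as in \cite[Lemma 5.1]{SSSS}. We include the argument, although it is not needed below.

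Let $Y$ be the affine variety of semisimple $A$-modules of dimension $\dim A/J$ \cite{Pro}, and let $o\in Y$ be the class of $A/J$. Twisting by $\gamma_t$ and $\gamma_t'$ defines morphisms $\mathbb A^1\times Y\to Y$, which restrict to actions of $\Gm$. Let $\Omega$ be the orbit of $o$ under the abstract group that these actions generate. The points reached from $o$ by alternating words of a given length form an irreducible constructible set. The closures of these sets increase, so they stabilize. Hence $\Omega$ contains a dense open subset of $\overline\Omega$, and by homogeneity it is open in $\overline\Omega$; compare \cite[Proposition 1.3]{AFKKZ}.

The map $\gamma_0\colon Y\to Y$ has finite image and fixes $o$. It is therefore constant on the irreducible variety $\overline\Omega$. The closed set $\overline\Omega\setminus\Omega$ is stable under $\gamma_t$ for $t\neq0$, hence under $\gamma_0$, and it does not contain $o$. So it is empty. Consequently $\Omega$ is closed and contains $\gamma_0'(o)$, which is annihilated by $A'_{>0}$. This gives a word $w$ with $w(A'_{>0})\subseteq J$, and we finish as before.
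\end{remark}

\section{Classification of positively graded algebras}\label{sec:class}

Once the graded radicals agree, both gradings descend to the finite-dimensional algebras $A/J^N$. There the group generated by the two actions is algebraic, and the two-circle trick takes the following well-known form.

\begin{lemma}[Two-circle trick, algebraic form]\label{lem:trick}
Let $Q$ be a finite-dimensional algebra, let $T$ be a maximal split torus of the group scheme $\Aut(Q)$, and let $\cT$ be the corresponding grading. Then every $\bZ^s$-grading of $Q$ is carried to a coarsening of $\cT$ by an automorphism of $Q$.
\end{lemma}

\begin{proof}
Let $S\subseteq\Aut(Q)$ be the image of the action of $\Gm^s$. By Theorem \ref{thm:groups}(1), the group $H\subseteq\Aut(Q)$ generated by $S$ and $T$ is smooth and connected, even if $\Aut(Q)$ is not. The torus $T$ is a maximal split torus of $H$, and $S$ lies in some maximal split torus of $H$. By Theorem \ref{thm:groups}(2), there is $h\in H(k)$ with $hSh^{-1}\subseteq T$.
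\end{proof}

\subsection{From truncations to graded isomorphisms}

Let $A$ be a positively graded algebra with graded radical $J$. Fix a maximal refinement $\cT$, by $\bZ^r$, and let $T\subseteq\bfG$ be its torus. Put $Q_N=A/J^N$. By Lemma \ref{lem:radical}(2), the grading $\cT$ descends to $Q_N$. Choose $N_0$ with $J^{N_0}\subseteq A_{\geq m_0}$, where $m_0$ is as in \eqref{eq:stable}.

\begin{lemma}\label{lem:maximal}
For $N\geq N_0$, the torus $T$ acts faithfully on $Q_N$ and is a maximal split torus of $\Aut(Q_N)$.
\end{lemma}

\begin{proof}
The action is faithful because $V$ embeds in $Q_N$. Let $T'\supseteq T$ be a split torus of $\Aut(Q_N)$. The gauge action factors through $T$, so $T'$ preserves the positive grading of $Q_N$. Hence it acts on
\[
Q_N/(Q_N)_{\geq m_0}=A/A_{\geq m_0}.
\]
This action is faithful, since $V$ generates $Q_N$. Thus $T'$ embeds in $\bfG(m_0)=\bfG$. It follows that $\dim T'\leq\dim T$, and so $T'=T$.
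\end{proof}

\begin{proposition}\label{prop:graded}
Let $B$ be a positively graded algebra, together with any $\bZ^s$-grading that refines its grading. Suppose that $A/J^N\cong B/J_B^N$ for all $N$. Then there is a homomorphism $\lambda\colon\bZ^r\to\bZ^s$ such that $B$ and $(A,\lambda_*\cT)$ are isomorphic as $\bZ^s$-graded algebras.
\end{proposition}

\begin{proof}
Let $N\geq N_0$. Transport the $\bZ^s$-grading of $B/J_B^N$ to $Q_N$. Lemmas \ref{lem:trick} and \ref{lem:maximal} give a homomorphism $\lambda_N\colon\bZ^r\to\bZ^s$ and an isomorphism of $\bZ^s$-graded algebras
\[
B/J_B^N\longrightarrow(Q_N,(\lambda_N)_*\cT).
\]
It preserves the powers of the radical, so it induces graded isomorphisms at all levels below $N$. In particular, $\lambda_N$ maps the support of $Q_{N_0}$, which generates $\bZ^r$, into the finite support of $B/J_B^{N_0}$. So there are only finitely many possibilities for $\lambda_N$, and one of them, say $\lambda$, occurs infinitely often. Write $C$ for the algebra $A$ with the grading $\lambda_*\cT$. We have shown that
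\begin{equation}\label{eq:alllevels}
B/J_B^N\cong C/J^N\quad\text{as $\bZ^s$-graded algebras, for all }N .
\end{equation}

Let $\ell\colon\bZ^s\to\bZ$ induce the positive grading of $B$, and use subscripts for the $\ell$-degree in both $B$ and $C$. By Lemma \ref{lem:radical}(1) and \eqref{eq:alllevels}, for every $n\in\bZ$,
\[
\dim C_n=\sup_N\dim(C/J^N)_n=\sup_N\dim(B/J_B^N)_n=\dim B_n .
\]
Hence $\ell$ makes the grading of $C$ positive. Given $m$, take $N$ so large that $B_{<m}\cap J_B^N=0$ and $C_{<m}\cap J^N=0$. Dividing both sides of \eqref{eq:alllevels} by the elements of degree at least $m$, we find that $B/B_{\geq m}$ and $C/C_{\geq m}$ are isomorphic as $\bZ^s$-graded algebras. Lemma \ref{lem:trunc} completes the proof.
\end{proof}

\subsection{Classification}

\begin{theorem}\label{thm:class}
Let $A$ and $B$ be positively graded algebras over a field $k$, with maximal refinements $A=\bigoplus_{\alpha\in\bZ^r}A_\alpha$ and $B=\bigoplus_{\beta\in\bZ^s}B_\beta$. The following are equivalent:
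\begin{enumerate}
\item $A\cong B$.
\item There is an isomorphism $A\to B$ that maps $J_A$ onto $J_B$.
\item $A/J_A^N\cong B/J_B^N$ for all $N$.
\item $r=s$, and there are $\lambda\in\GL_r(\bZ)$ and an isomorphism $A\to B$ that maps $A_\alpha$ onto $B_{\lambda(\alpha)}$ for every $\alpha$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $(1)\Rightarrow(2)$, transport the grading of $B$ to $A$ and apply Theorem \ref{thm:vacuum}. The implications $(2)\Rightarrow(3)$ and $(4)\Rightarrow(1)$ are clear.

Assume (3). Proposition \ref{prop:graded} gives $\lambda\colon\bZ^r\to\bZ^s$ and an isomorphism $A\to B$ that maps each $A_\alpha$ into $B_{\lambda(\alpha)}$. The support of $B$ generates $\bZ^s$, so $\lambda$ is onto and $s\leq r$. By symmetry $r=s$. Hence $\lambda$ is invertible, and (4) follows.
\end{proof}

The next statement answers Problem (I).

\begin{corollary}\label{cor:conj}
Let $A$ be a positively graded algebra with a maximal refinement $\cT$. Every admissible grading of the algebra $A$ is carried to a coarsening of $\cT$ by an automorphism of $A$. In particular, any two positive gradings of $A$ have a common refinement after an automorphism is applied to one of them.
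\end{corollary}

\begin{proof}
Let $B$ be the algebra $A$ with the given admissible grading and a positive coarsening of it. By Theorem \ref{thm:vacuum}, Proposition \ref{prop:graded} applies. The isomorphism it provides is an automorphism of $A$.
\end{proof}

\subsection{Some consequences}

We first recover the locally finite case of the theorems of \cite{BZ1,Gad,Dra}.

\begin{corollary}
Let $A$ and $B$ be positively graded algebras generated in degrees $0$ and $1$, with $A_0$ and $B_0$ semisimple. If $A\cong B$, then $A$ and $B$ are isomorphic as graded algebras.
\end{corollary}

\begin{proof}
Here $J_A^n=A_{\geq n}$, so $A$ is graded isomorphic to $\bigoplus_nJ_A^n/J_A^{n+1}$. The same holds for $B$. Now apply Theorem \ref{thm:class}(2).
\end{proof}

A {\em Koszul grading} of $A$ is a positive grading whose component $S$ of degree zero is semisimple and for which $\Tor_i^A(S,S)$ is concentrated in degree $i$ for all $i$.

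\begin{corollary}\label{cor:koszul}
Let $A$ be a positively graded algebra, and suppose that the underlying algebra admits some Koszul grading. Then it admits a Koszul grading that has a common refinement with the given grading, and this grading restricts to a Koszul grading of $A_0$. If $A$ is generated by $A_0$ and $A_1$, then the component of Koszul degree one is contained in $A_0\oplus A_1$.
\end{corollary}

\begin{proof}
By Corollary \ref{cor:conj} we may write $A=\bigoplus A_{n,m}$, where $n$ is the given degree and $m$ is a Koszul degree. The ideal $\bigoplus_{n>0}A_{n,0}$ of the finite-dimensional semisimple algebra $S=\bigoplus_nA_{n,0}$ is nilpotent, hence zero. So $S\subseteq A_0$.

The inclusion $A_0\to A$ and the projection $A\to A_0$ preserve the Koszul degree and fix $S$, and their composite is the identity. Passing to bar complexes over $S$, we see that $\Tor_i^{A_0}(S,S)$ is a graded direct summand of $\Tor_i^A(S,S)$. Thus $A_0$ is Koszul.

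Finally, $A_{>0}$ lies in positive Koszul degrees. If $A_0$ and $A_1$ generate $A$, then $A_{\geq2}=A_{>0}^2$ lies in Koszul degrees at least two.
\end{proof}

The higher preprojective algebra of an $n$-representation infinite algebra $\Lambda$ is positively graded and generated in degrees $0$ and $1$, and its component of degree zero is $\Lambda$. So if it admits a Koszul grading, then $\Lambda$ is Koszul. Moreover, up to automorphism, the preprojective grading is obtained by assigning degrees $0$ and $1$ to the Koszul generators. These conclusions were reached in \cite{DS} for basic $\Lambda$ with an acyclic quiver, and for non-basic $\Lambda$ under a further hypothesis on the components of degree zero.

\begin{corollary}
Let $k$ be a finite field or the algebraic closure of a prime field. There is an algorithm that takes two finite presentations of $k$-algebras, each with generators of positive degrees and homogeneous relations of positive degrees, and decides whether the algebras are isomorphic as ungraded algebras.
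\end{corollary}

\begin{proof}
Equality of two elements in such an algebra can be decided by linear algebra, one degree at a time. So we can enumerate all assignments of images to the generators of $A$ and $B$, and test whether they define mutually inverse homomorphisms. In parallel, for $N=1,2,\ldots$, compute the structure constants of $A/J_A^N$ and $B/J_B^N$ and test these algebras for isomorphism. This asks whether a finite system of polynomial equations has a solution in $k$, which is decidable. If $A\cong B$, the first search finds an isomorphism. Otherwise, by Theorem \ref{thm:class}, the second finds non-isomorphic quotients.
\end{proof}

\section{Cancellation and unique factorization}\label{sec:cancel}

\subsection{The Zariski cancellation problem}

We now answer Problem (II).

\begin{theorem}\label{thm:cancel}
Let $A$ and $B$ be positively graded algebras over a field $k$. If
\[
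A[t_1,\ldots,t_n]\cong B[t_1,\ldots,t_n]
\]
for some $n$, then $A\cong B$.
\end{theorem}

\begin{proof}
Polynomial extensions of positively graded algebras are positively graded. By induction we may therefore assume that $n=1$.

The centre of an $\bN$-graded algebra is a graded subalgebra, and the idempotents of a commutative $\bN$-graded ring have degree zero. Hence $A$ is a finite product of positively graded algebras $A^{(i)}$ without nontrivial central idempotents. For the same reason, the blocks of $A[t]$ are the algebras $A^{(i)}[t]$. An isomorphism matches blocks with blocks. So we may assume that $A$ and $B$ have no nontrivial central idempotents.

Write $R=A[x]=B[y]$. The degree in $A$ and the degree in $x$ define an admissible $\bZ^2$-grading of $R$, and $B$ and $y$ define another. By Corollary \ref{cor:conj}, after moving the pairs $(A,x)$ and $(B,y)$ by automorphisms of $R$, we may assume that both are coarsenings of one grading $\cT$.

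We next arrange that $x$ and $y$ are $\cT$-homogeneous. Let $Z$ be the algebra of central elements of $A$ of degree zero. The $\cT$-components of $x$ are central and have bidegree $(0,1)$. So they have the form $z_\alpha x$, where $z_\alpha\in Z$ and $\sum_\alpha z_\alpha=1$. The algebra $Z$ is commutative and finite-dimensional, and it has no nontrivial idempotents. It is therefore local, and some $z_\alpha$ is a unit. Replacing $x$ by $z_\alpha x$ changes neither the equality $R=A[x]$ nor the bigrading. We do the same for $y$.

Now $x$ is homogeneous for the degree in $y$, so $x\in B$ or $x\in yR$. Likewise, $y\in A$ or $y\in xR$. There are three cases.

\medskip\noindent\emph{Case 1: $x\in yR$ and $y\in xR$.} Then $A\cong R/xR=R/yR\cong B$.

\medskip\noindent\emph{Case 2: $x\in yR$ and $y\in A$, or the symmetric situation.} Write $x=yf$ with $f\in A[x]$. Comparing the coefficients of $x$ shows that the central element $y$ is invertible. This is impossible, since $R/yR\cong B$.

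\medskip\noindent\emph{Case 3: $x\in B$ and $y\in A$.} Then
\[
A\cong R/xR\cong(B/xB)[y],\qquad B\cong R/yR\cong(A/yA)[x].
\]
Both $B/xB$ and $A/yA$ are isomorphic to $R/(x,y)$. Hence $A\cong B$.
\end{proof}

Equivalently, if $A$ is positively graded and $B$ is any algebra with $A[t]\cong B[t]$, then $A\cong B$ if and only if $B$ admits a positive grading.

\subsection{Unique factorization}

Let $\cC$ be the class of finitely generated algebras that admit a connected positive grading. Call $A\in\cC$ {\em indecomposable} if $A\neq k$ and $A$ is not isomorphic to the tensor product of two members of $\cC$ different from $k$. The following theorem is an ungraded counterpart of the unique factorization theorem of \cite{BD}.

\begin{theorem}\label{thm:ufd}
Every member of $\cC$ is a finite tensor product of indecomposable members, and the factors are unique up to order and isomorphism. In particular, for $A,B,C\in\cC$ and $n\geq1$,
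\[
A\otimes C\cong B\otimes C\ \Longrightarrow\ A\cong B,
\qquad
A^{\otimes n}\cong B^{\otimes n}\ \Longrightarrow\ A\cong B .
\]
\end{theorem}

\begin{proof}
By Theorem \ref{thm:class}, the number $\dim J_A/J_A^2$ does not depend on the grading. It is additive under tensor products, and it is positive for $A\neq k$. This gives existence.

For uniqueness, let
\[
R=A^{(1)}\otimes\cdots\otimes A^{(p)}=B^{(1)}\otimes\cdots\otimes B^{(q)}
\]
with all factors in $\cC$. It suffices to find $C^{(ij)}\in\cC$ such that $A^{(i)}\cong\bigotimes_jC^{(ij)}$ and $B^{(j)}\cong\bigotimes_iC^{(ij)}$.

Connected gradings of the factors define admissible gradings of $R$ by $\bZ^p$ and by $\bZ^q$. By Corollary \ref{cor:conj}, we may assume that both are coarsenings of one grading $\cT$. The subalgebra $A^{(i)}$ is the sum of the components whose $\bZ^p$-degree is a multiple of the $i$th basis vector. So it is $\cT$-homogeneous, and so is each $B^{(j)}$. Both coarsenings have $k$ as their component of degree zero. Hence both have the same augmentation ideal $R_+$, namely the sum of the $\cT$-components of nonzero degree.

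A homogeneous element whose $\bZ^q$-degree has two nonzero entries belongs to $R_+^2$. Therefore every $\cT$-homogeneous element of $R_+\setminus R_+^2$ lies in some $B^{(j)}$. Now $A^{(i)}$ is generated by its $\cT$-homogeneous elements in $A^{(i)}_+\setminus(A^{(i)}_+)^2$. These are not in $R_+^2$, because the projection $R\to A^{(i)}$ maps $R_+^2$ into $(A^{(i)}_+)^2$. It follows that $A^{(i)}$ is generated by the subalgebras
\[
C^{(ij)}=A^{(i)}\cap B^{(j)},\qquad 1\leq j\leq q .
\]
These lie in distinct tensor factors of $\bigotimes_jB^{(j)}$. So multiplication is an isomorphism $\bigotimes_jC^{(ij)}\to A^{(i)}$. By symmetry, $\bigotimes_iC^{(ij)}\cong B^{(j)}$. Each $C^{(ij)}$ inherits a connected grading from $A^{(i)}$, and it is finitely generated because it is a quotient of $A^{(i)}$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Isomorphic algebras need not be graded isomorphic}

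The passage to refinements in Theorem \ref{thm:class} cannot be avoided, even when the Hilbert series agree.

\begin{example}\label{ex:regrade}
Let $A=k\langle x,y\rangle/(yx-qxy)$ with $q\neq0,\pm1$. Grade it once by $(\deg x,\deg y)=(1,2)$ and once by $(\deg x,\deg y)=(2,1)$. A graded isomorphism from the first grading to the second has the form $x\mapsto ay$, $y\mapsto bx+cy^2$, with $ab\neq0$. Comparing the coefficients of $xy$ in the relation gives $q^2=1$, a contradiction.

The component of degree zero is not an invariant either: in $k[x]/(x^2)$ we may give $x$ degree $0$ or degree $1$. By Theorem \ref{thm:class}, its semisimple quotient is an invariant.
\end{example}

\subsection{Local finiteness is needed}

\begin{example}
Let $S=\bR[a,b,c]/(a^2+b^2+c^2-1)$, and put
\[
A=S[u,v,w]/(au+bv+cw),\qquad B=S[u,v].
\]
Hochster \cite{Hoc} showed that $A[t]\cong B[t]$ and $A\not\cong B$. Both algebras are finitely generated and $\bN$-graded, with $S$ in degree zero. Thus Theorem \ref{thm:cancel} fails if the components may be infinite-dimensional.
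\end{example}

\subsection{Both algebras have to be graded}

\begin{example}
Let $k$ be algebraically closed of positive characteristic. By a theorem of Gupta \cite{Gup}, there is an algebra $B$ with $B[t]\cong k[x_1,\ldots,x_4]$ and $B\not\cong k[x_1,x_2,x_3]$. So it is not enough in Theorem \ref{thm:cancel} to grade one of the two algebras.

The same example shows that admissibility is needed in Corollary \ref{cor:conj}. The grading by monomials is a maximal refinement of the usual grading of $k[x_1,\ldots,x_4]$. If the grading by the degree in $t$ were conjugate to a coarsening of it, then its component $B$ of degree zero would be a polynomial ring.
\end{example}

\subsection{The limits of unique factorization}

\begin{example}
The algebra $C=k[x_1,x_2,\ldots]$ with $\deg x_i=i$ is connected and has finite-dimensional components, and $k\otimes C\cong k[t]\otimes C$. So Theorem \ref{thm:ufd} requires finite generation. It also requires connectedness. Over $k=\bR$, with everything in degree zero, we have $(\bR\times\bR)\otimes_\bR\bC\cong\bC\otimes_\bR\bC$.
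\end{example}

\begin{thebibliography}{99}

\bibitem{AFKKZ} I. Arzhantsev, H. Flenner, S. Kaliman, F. Kutzschebauch and M. Zaidenberg, \emph{Flexible varieties and automorphism groups}, Duke Math. J. 162 (2013), 767--823.

\bibitem{BZ1} J. Bell and J. J. Zhang, \emph{An isomorphism lemma for graded rings}, Proc. Amer. Math. Soc. 145 (2017), 989--994; arXiv:1509.08812.

\bibitem{BZ2} J. Bell and J. J. Zhang, \emph{Zariski cancellation problem for noncommutative algebras}, Selecta Math. (N.S.) 23 (2017), 1709--1737.

\bibitem{BD} R. Body and R. Douglas, \emph{Tensor products of graded algebras and unique factorization}, Amer. J. Math. 101 (1979), 909--914.

\bibitem{Bor} A. Borel, \emph{Linear Algebraic Groups}, 2nd ed., Springer, 1991.

\bibitem{CGP} B. Conrad, O. Gabber and G. Prasad, \emph{Pseudo-reductive Groups}, 2nd ed., Cambridge University Press, 2015.

\bibitem{Dra} D. Dramburg, \emph{Isomorphisms of graded semiconnected algebras}, arXiv:2609.03288.

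\bibitem{DS} D. Dramburg and M. H. Sand\o y, \emph{On compatibility of Koszul- and higher preprojective gradings}, preprint, 2024.

\bibitem{Eph} R. Ephraim, \emph{Isosingular loci and the Cartesian product structure of complex analytic singularities}, Trans. Amer. Math. Soc. 241 (1978), 357--371.

\bibitem{Esp} C. Esparza, \emph{Uniqueness of asymptotically conical shrinking gradient K\"ahler--Ricci solitons}, arXiv:2502.13521.

\bibitem{Gad} J. Gaddis, \emph{Isomorphisms of graded path algebras}, arXiv:1712.01650.

\bibitem{GW} J. Gaddis and X. Wang, \emph{The Zariski cancellation problem for Poisson algebras}, arXiv:1904.05836.

\bibitem{Gir} J. Giraud, \emph{Contact maximal en caract\'eristique positive}, Ann. Sci. \'Ecole Norm. Sup. (4) 8 (1975), 201--234.

\bibitem{Gub} J. Gubeladze, \emph{The isomorphism problem for commutative monoid rings}, J. Pure Appl. Algebra 129 (1998), 35--65.

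\bibitem{Gup} N. Gupta, \emph{On the cancellation problem for the affine space $\mathbb A^3$ in characteristic $p$}, Invent. Math. 195 (2014), 279--288.

\bibitem{HM} H. Hauser and G. M\"uller, \emph{The cancellation property for direct products of analytic space germs}, Math. Ann. 286 (1990), 209--223.

\bibitem{Hoc} M. Hochster, \emph{Nonuniqueness of coefficient rings in a polynomial ring}, Proc. Amer. Math. Soc. 34 (1972), 81--82.

\bibitem{Lan} S. G. Langton, \emph{Valuative criteria for families of vector bundles on algebraic varieties}, Ann. of Math. (2) 101 (1975), 88--110.

\bibitem{Pro} C. Procesi, \emph{Finite dimensional representations of algebras}, Israel J. Math. 19 (1974), 169--182.

\bibitem{SSSS} M. Scherer, O. M. Shalit, E. Shamovich and M. Suryawanshi, \emph{Isomorphisms and representations of noncommutative function algebras}, arXiv preprint, November 2026.

\end{thebibliography}

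\end{document}
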